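# A short proof of the classification of Schur superalgebras by representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmer, Kujawa and Nakano determined the representation type of the Schur superalgebras $S(m|n,d)$. We give a short proof of their theorem. It uses no decomposition numbers, no classification of signed Young modules and no structure theory of blocks of weight two. Finite type reduces to $S(1|1,d)$ by averaging. Wildness reduces to the single algebra $S(2|1,2p)$, because $k^{2|1}$ has superdimension $1$. For that algebra, five explicit maps produce a wild path algebra as a subquotient.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\neq 2$, and let $V$ be a superspace of dimension $m|n$. The symmetric group $\Sigma_d$ permutes the factors of $V^{\otimes d}$, with a sign $-1$ whenever two odd vectors pass each other. The Schur superalgebra is
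$$S(m|n,d)=\operatorname{End}_{\Sigma_d}(V^{\otimes d}).$$

**Theorem 1** (Hemmer–Kujawa–Nakano [HKN]). *Let $m,n,d\ge 1$ and $S=S(m|n,d)$.*

*(a) $S$ is semisimple if and only if $p=0$, or $d<p$, or $m=n=1$ and $p\nmid d$.*

*(b) Outside these cases, $S$ has finite representation type if and only if $p\le d<2p$, or $m=n=1$ and $p\mid d$.*

*(c) In all remaining cases $S$ is wild.*

*The same classification holds for supermodules.*

If $m=0$ or $n=0$, then $S$ is a classical Schur algebra, for which the answer is different [DEMN].

### Previous work

The proof in [HKN] quotes the structure of $S(1|1,d)$ from Marko and Zubkov [MZ1]. For $d<2p$ it uses Donkin's classification of signed Young modules, tilting modules and the Mullineux map.

For wildness it treats each degree $2p\le d<3p$. This step relies on the work of Scopes, Richards and Chuang–Tan on blocks of weight two and the Loewy structure of their Young modules. It needs three separate quiver computations, two of which must be modified for $p=3$. A Frobenius twist then gives the higher degrees. A further section compares modules with supermodules.

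Part (a) was also obtained in [MZ2], and Du, Gu and Zhou proved its quantum analogue [DGZ]. I know of no proof of the whole theorem other than the one in [HKN].

### What is new

The theorem is not new. The simplification comes from three steps.

1. **Finite type by averaging** (§4). For $p\le d<2p$, restriction to $\Sigma_p$ reduces all $m,n,d$ to $S(1|1,p)$.
2. **A direct wild subquotient** (§5). Five summands of $(k^{2|1})^{\otimes 2p}$ each have a one-dimensional space of maps to one fixed module. Composition with these maps sends their endomorphism algebra onto a wild path algebra. We need neither the composition factors of the summands nor their indecomposability. The calculation is the same for all odd $p$.
3. **Monotonicity in the degree** (§6). If $m-n\ne0$ in $k$, wildness passes from $S(m|n,d)$ to $S(m|n,d+1)$. This removes every case distinction on $d\ge 2p$.

No result of [HKN], [MZ1] or [MZ2] is used. From [HKN] we keep the idea of passing by idempotents to $S(2|1,d)$ and then to a few summands of tensor space. The five-vertex graph in §5 also appears there.

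### Standard results used

All algebras and modules are finite-dimensional, except for free and polynomial algebras and the bimodules over them. An algebra $A$ is *wild* if there is an $A$–$k\langle\alpha,\beta\rangle$-bimodule, free of finite rank on the right, whose tensor functor preserves indecomposability and non-isomorphism. A *one-parameter family* of $A$-modules is the set of fibres at the points of $k$ of an $A$–$k[t]$-bimodule that is free of finite rank over $k[t]$. Constant families are allowed.

Besides the theorems of Maschke and Krull–Schmidt, and Chevalley's theorem on constructible sets, we use the following.

* **Drozd's theorem** [CB]. If an algebra is not wild, its indecomposable modules of bounded dimension lie, up to isomorphism, in finitely many one-parameter families.
* **Gabriel's theorem in type A** [G]. A quiver whose underlying graph is a path has finite representation type.
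* **Two facts of Brauer theory** [S, §§16.4, 18.2]. For a finite group $\Gamma$, the number of simple $k\Gamma$-modules is the number of $p$-regular classes. The ordinary irreducible representations whose degree is divisible by $|\Gamma|_p$ reduce to pairwise non-isomorphic simple projective modules. For $\Sigma_p$ we read off the degrees from the hook length formula.
* **Polynomial representations** [BK, §5]. The $S(m|n,d)$-supermodules are the supermodules for the supergroup $GL(V)$ whose matrix coefficients are homogeneous polynomials of degree $d$. This is used only in §6.

## 2. Preliminaries

**Supermodules.** The parity operator $\sigma$ of $V^{\otimes d}$ belongs to $S$, and conjugation by $\sigma$ is the parity automorphism of $S$. Hence an operator $\delta$ on an $S$-module is the parity operator of a supermodule structure exactly when $\delta\sigma$ is an $S$-linear involution. Taking its two eigenspaces gives
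$$\{S\text{-supermodules, with even maps}\}\simeq (S\times S)\text{-mod}. \tag{1}$$
Parity change exchanges the two factors, so allowing odd maps identifies them. Thus it suffices to prove Theorem 1 for ordinary modules.

**Weight spaces.** Fix a homogeneous basis of $V$. Sorting basis tensors by how often each even and each odd basis vector occurs gives
$$V^{\otimes d}=\bigoplus M^{(\lambda|\mu)},\qquad M^{(\lambda|\mu)}\cong\operatorname{Ind}_{\Sigma_\lambda\times\Sigma_\mu}^{\Sigma_d}(k\boxtimes\operatorname{sgn}).$$
Tensoring with $\operatorname{sgn}$ exchanges $\lambda$ and $\mu$, so $S(m|n,d)\cong S(n|m,d)$.

The endomorphism algebra of a summand of $V^{\otimes d}$ is a *corner* $\varepsilon S\varepsilon$, where $\varepsilon^2=\varepsilon$. In particular, $S(2|1,d)$ is a corner of $S(m|n,d)$ whenever $m,n\ge1$ and $(m,n)\neq(1,1)$.

**The symmetry rule.** We compute all homomorphisms in the same way. Suppose a subgroup $H$ acts on a vector $v$ through a character $\chi:H\to\{\pm1\}$. Let $f$ be a homomorphism to a module with a basis that is permuted up to sign. Then $H$ acts on $f(v)$ through $\chi$, and therefore:

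* a basis vector $b$ cannot occur in $f(v)$ if $hb=-\chi(h)b$ for some $h\in H$;
* the coefficients of $f(v)$ along one $H$-orbit determine each other.

**Comparing algebras.** Write $A\preceq B$ if there are $k$-linear right exact functors
$$F:A\text{-mod}\to B\text{-mod},\qquad G:B\text{-mod}\to A\text{-mod}$$
such that every $A$-module $N$ is a direct summand of $GF(N)$. Such functors are tensor products with finite-dimensional bimodules. The relation is transitive, and it holds in the following cases.

| Situation | $F$ | $G$ |
|---|---|---|
| $A=\varepsilon B\varepsilon$ | $B\varepsilon\otimes_A-$ | $X\mapsto\varepsilon X$ |
| $A$ is a quotient of $B$ | inflation | $A\otimes_B-$ |
| $A$ is a subalgebra and an $A$-bimodule summand of $B$ | $B\otimes_A-$ | restriction |
| $A=B\times B$ | $(N,N')\mapsto N\oplus N'$ | $X\mapsto(X,X)$ |

The next lemma is a known general principle; see [EN, Prop. 2.3]. We include a proof.

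**Lemma 2.** *Let $A\preceq B$. If $B$ has finite type, so does $A$. If $A$ is wild, so is $B$.*

*Proof.* By Krull–Schmidt, an indecomposable $A$-module $N$ is a summand of $G(X)$ for some indecomposable summand $X$ of $F(N)$. This proves the first claim.

Suppose $A$ is wild and $B$ is not. The one-dimensional $k\langle\alpha,\beta\rangle$-modules give pairwise non-isomorphic indecomposable $A$-modules $N_z$, for $z\in k^2$. These have a common dimension, and their matrices are polynomial in $z$.

The corresponding modules $X$ have bounded dimension, so by Drozd's theorem they lie in finitely many one-parameter families. So do the modules $G(X)$. Indeed, applying $G$ to a family gives a bimodule that is finitely generated over $k[t]$, and removing its torsion changes only finitely many fibres.

For each of these families $(L_t)$ of $A$-modules, consider
$$\{(z,t)\in k^2\times k: N_z\text{ is a summand of }L_t\}.$$
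This set is constructible, since it is the projection of the variety of tuples $(z,t,f,g)$ in which $f:N_z\to L_t$ and $g:L_t\to N_z$ are homomorphisms with $gf=1$. By Krull–Schmidt its fibre over each $t$ is finite, so it has dimension at most $1$. The projections of finitely many such sets cannot cover $k^2$, a contradiction. ∎

## 3. The algebra $S(1|1,d)$

Let $P=k^d$ be the permutation module with basis $e_1,\dots,e_d$. For $C\subseteq\{1,\dots,d\}$ put $e_C=\sum_{i\in C}e_i$. Put $\mathbf 1=e_1+\dots+e_d$ and $\Lambda^j=\Lambda^jP$. Recording the positions of the odd factors identifies $(k^{1|1})^{\otimes d}$ with $\bigoplus_{j=0}^d\Lambda^j$.

The algebra $S(1|1,d)$ contains the projections $\varepsilon_j$ onto $\Lambda^j$, the operator $u=\mathbf 1\wedge-$, and the odd derivation $\partial$ with $\partial e_i=1$. They satisfy
$$u^2=\partial^2=0,\qquad u\partial+\partial u=d. \tag{2}$$

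**Proposition 3.** *The algebra $S(1|1,d)$ is spanned by the elements $\varepsilon_j,\ u\varepsilon_j,\ \partial\varepsilon_j,\ u\partial\varepsilon_j$. It is semisimple if $d\ne0$ in $k$. Otherwise it is not semisimple and has finite type.*

*Proof.* The module $\Lambda^j$ is generated by $\omega=e_1\wedge\dots\wedge e_j$, on which $\Sigma_j\times\Sigma_{d-j}$ acts through $\operatorname{sgn}\boxtimes k$. Let $f\in S(1|1,d)$. By the symmetry rule, a monomial in $f(\omega)$ omits at most one of $e_1,\dots,e_j$ and contains at most one of $e_{j+1},\dots,e_d$.

These monomials form at most four orbits. So, with $v=e_{j+1}+\dots+e_d$, the vector $f(\omega)$ is a linear combination of
$$\omega,\qquad \partial\omega,\qquad v\wedge\omega=u\omega,\qquad v\wedge\partial\omega=u\partial\omega-j\omega. \tag{3}$$
This proves the spanning statement. A module $N$ is therefore determined by its grading $N_j=\varepsilon_jN$ and the operators $u,\partial$, of degrees $1,-1$.

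Suppose $d\neq0$ in $k$. By (2), $N=\ker\partial\oplus u(\ker\partial)$, and $\partial ux=dx$ for $x\in\ker\partial$. As $x$ runs over a homogeneous basis of $\ker\partial$, the module $N$ is the direct sum of the simple modules $\langle x,ux\rangle$.

Suppose $d=0$ in $k$. Then $u,\partial$ generate a nonzero ideal $\mathfrak r$ with $\mathfrak r^3=0$, so the algebra is not semisimple. By (2), each module is a graded module over the exterior algebra on $u,\partial$, which is self-injective. Let $N$ be indecomposable.

If $u\partial x\ne0$ for some homogeneous $x$, then $x$ generates a graded free module over this exterior algebra. That submodule is injective, so it equals $N$. This gives finitely many possibilities.

Otherwise $u$ and $\partial$ kill $R=uN+\partial N$. Choose a graded complement $T$ of $R$. Then $N$ is determined by the maps $T_j\to R_{j\pm1}$. They form an indecomposable representation of a quiver whose graph is a disjoint union of two paths. By Gabriel's theorem there are finitely many of these. ∎

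## 4. Finite type below degree $2p$

**Proposition 4.** *If $m,n\ge1$ and $p\le d<2p$, then $S=S(m|n,d)$ has finite type.*

*Proof.* Let $B=\operatorname{End}_{\Sigma_p}(V^{\otimes d})\supseteq S$. The index $[\Sigma_d:\Sigma_p]$ is prime to $p$. As in Higman's argument for group algebras [H], the average
$$f\longmapsto\frac1{[\Sigma_d:\Sigma_p]}\sum_{g\in\Sigma_d/\Sigma_p}gfg^{-1}$$
is an $S$-bimodule retraction $B\to S$. So $S\preceq B$, and it suffices to show that $B$ has finite type.

We claim that the non-simple indecomposable projective $k\Sigma_p$-modules are exactly the modules $\Lambda^j=\Lambda^j(k^p)$ with $1\le j\le p-1$.

Let $\nu$ be the number of partitions of $p$. There are $\nu-1$ simple modules. The $\nu-p$ partitions that are not hooks have all hook lengths less than $p$. Their degrees are therefore divisible by $p$, and they give distinct simple projectives. This leaves at most $p-1$ non-simple indecomposable projectives.

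For $1\le j\le p-1$, the module $\Lambda^j$ is projective, being induced from the $p'$-group $\Sigma_j\times\Sigma_{p-j}$. By Proposition 3, its endomorphism algebra is spanned by $1$ and the nilpotent map $u\partial$, which is nonzero by (3). So $\Lambda^j$ is indecomposable and not simple. Maps between different $\Lambda^j$ lie in the nilpotent ideal $\mathfrak r$, so these modules are pairwise non-isomorphic. This proves the claim.

As a $\Sigma_p$-module, $V^{\otimes d}$ is a sum of copies of $V^{\otimes p}$. Each weight space of $V^{\otimes p}$ is $k=\Lambda^0$, or $\operatorname{sgn}=\Lambda^p$, or is induced from a $p'$-group and hence projective. So each indecomposable summand is one of $\Lambda^0,\dots,\Lambda^p$ or is simple projective. All the $\Lambda^j$ occur, because $m,n\geq1$.

A simple projective module is also injective, so it has no nonzero maps to or from any other indecomposable. Hence $B$ is Morita equivalent to $S(1|1,p)\times k^s$ for some $s\ge0$. This has finite type by Proposition 3. ∎

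## 5. Wildness in degree $2p$

**Proposition 5.** *Let $p$ be an odd prime. A corner of $S(2|1,2p)$ maps onto the path algebra of the quiver*
$$Q:\qquad\begin{array}{ccccc}0&\longleftarrow&1&\longrightarrow&2\\&&\downarrow&&\uparrow\\&&3&\longleftarrow&4\end{array}$$
*and $S(2|1,2p)$ is wild.*

*Proof.* Use the notation of §3 with $d=2p$. In $k$ we have
$$\binom{2p-1}{p-1}=1,\qquad\binom{2p-2}{p-1}=0.$$

**Step 1: five modules.** We take summands of five different weight spaces.

* For $r=0,1,2$, let $Y_r=M^{(2p-r,0|r)}=\Lambda^r$.
* The weight space $M^{(p,p|0)}$ is the permutation module on the $p$-subsets $C$ of $\{1,\dots,2p\}$. Let $Y_3$ be the $(-1)$-eigenspace of complementation $C\mapsto\bar C$. It is spanned by symbols $[C]$, subject only to $[\bar C]=-[C]$.
* Let $Y_4=M^{(p-1,p-1|2)}$. It is spanned by symbols $[i,j;D]$, subject only to $[j,i;D]=-[i,j;D]$. Here $i\ne j$ are the positions of the odd vector, and $D$ is the set of the $p-1$ positions of the first even vector.

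The group acts on these symbols by permuting their entries. The algebra $E=\operatorname{End}_{\Sigma_{2p}}(Y_0\oplus\dots\oplus Y_4)$ is a corner of $S(2|1,2p)$.

Let $P_0\subset P$ be the submodule of vectors with coordinate sum zero. It contains $\mathbf 1$. Define homomorphisms $w_r:Y_r\to P_0$ by
$$w_0(1)=w_1(e_i)=\mathbf 1,\qquad w_2(e_i\wedge e_j)=w_4[i,j;D]=e_j-e_i,\qquad w_3[C]=e_C-e_{\bar C}.$$
Then
$$\operatorname{Hom}_{\Sigma_{2p}}(Y_r,P_0)=k\,w_r\qquad(0\le r\le4). \tag{4}$$
To see this, consider the image of a generator of $Y_r$.

* For $r=0$, it is invariant, so it is a multiple of $\mathbf 1$.
* For $r=1$, it has the form $ae_i+b\mathbf 1$. Its coordinate sum is $a$, so $a=0$.
* For $r=2,4$, it is negated by the transposition $(i\,j)$, so it is a multiple of $e_j-e_i$.
* For $r=3$, it has the form $ae_C+be_{\bar C}$. A permutation exchanging $C$ and $\bar C$ negates it, so $b=-a$.

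**Step 2: the arrows.** By (4), each homomorphism $f:Y_r\to Y_s$ determines a scalar $c(f)$ with
$$w_s\circ f=c(f)\,w_r.$$
Clearly $c(gf)=c(g)c(f)$. Write $r\to s$ if $c(f)\neq0$ for some $f:Y_r\to Y_s$. This relation is transitive. We claim that, for $r\ne s$, it holds exactly for the five arrows of $Q$.

The following maps give those arrows. In the third row, $c(f)$ is the coefficient of $e_i$ in $w_3f(e_i)$.

| Arrow | Map $f$ | $c(f)$ |
|---|---|---|
| $1\to0$ | $e_i\mapsto1$ | $1$ |
| $1\to2$ | $e_i\mapsto e_i\wedge\mathbf 1$ | $1$ |
| $1\to3$ | $e_i\mapsto\sum_{C\ni i}[C]$ | $\binom{2p-1}{p-1}=1$ |
| $4\to2$ | $[i,j;D]\mapsto e_i\wedge e_j$ | $1$ |
| $4\to3$ | $[i,j;D]\mapsto[D\cup\{j\}]-[D\cup\{i\}]$ | $2$ |

We exclude the other fifteen pairs, using the symmetry rule.

(i) *$r\not\to s$ for $r\in\{2,3,4\}$ and $s\in\{0,1\}$.* The image of $w_s$ lies in $k\mathbf 1$, and the image of $w_r$ does not.

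(ii) *$0\not\to s$ for $s\neq0$.* The invariants of $Y_1$ are $k\mathbf 1$, and $w_1(\mathbf 1)=2p\,\mathbf 1=0$. The modules $Y_2,Y_3,Y_4$ have no nonzero invariants, since each basis vector is negated by some permutation.

(iii) *$3\not\to2$.* The vector $f[C]$ is fixed by $\Sigma_C\times\Sigma_{\bar C}$. So it involves no $e_i\wedge e_j$ with $i,j$ in the same part, and it is a multiple of $e_C\wedge e_{\bar C}$. But $w_2(e_C\wedge e_{\bar C})=p\,e_{\bar C}-p\,e_C=0$.

(iv) *$2\not\to3$.* Expand $f(e_i\wedge e_j)$ in the basis $\{[C]:j\in C\}$. It is negated by $(i\,j)$, so no $C$ containing $i$ occurs. The permutations fixing $i$ and $j$ are transitive on the remaining sets. So $f(e_i\wedge e_j)=a\sum_{j\in C,\ i\notin C}[C]$ for some $a\in k$. Applying $w_3$ and taking the coefficient of $e_j$ gives $c(f)=a\binom{2p-2}{p-1}=0$.

(v) *$r\not\to4$ for $r\in\{1,2,3\}$.* Since $1\to2$ and $1\to3$, it suffices to treat $r=1$. The vector $f(e_i)$ is fixed by the stabiliser of $i$. So it involves no $[j,l;D]$ with $i\notin\{j,l\}$, and it is a multiple of $\sum_{j,D}[i,j;D]$. The map $w_4$ sends this sum to $\binom{2p-2}{p-1}\sum_{j\ne i}(e_j-e_i)=0$.

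This proves the claim. Now send each $f:Y_r\to Y_s$ to $c(f)$ times the $(s,r)$ matrix unit. This defines an algebra homomorphism $E\to M_5(k)$. Its image is spanned by the five diagonal matrix units and the five matrix units belonging to the arrows. No two arrows of $Q$ are composable, so the image is $kQ$. Thus
$$kQ\preceq E\preceq S(2|1,2p).$$

**Step 3: $kQ$ is wild.** This is well known, since $Q$ is neither Dynkin nor Euclidean. Here is a direct check.

Given a $k\langle\alpha,\beta\rangle$-module $U$, put $U$ at vertex $0$ and $U\oplus U$ at the other vertices. Let $1\to0$ be the second projection, let $1\to2$ be
$$\tau(x,y)=(\alpha y,\ x+\beta y),$$
and let the other three arrows be identities.

A morphism between two such representations is the same map $\phi$ at the vertices $1,2,3,4$. It preserves the first summand and commutes with $\tau$. Since $\tau(x,0)=(0,x)$, we get $\phi=\psi\oplus\psi$, and the map at vertex $0$ is $\psi$. Commuting with $\tau$ then says exactly that $\psi$ commutes with $\alpha$ and $\beta$.

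So this functor is fully faithful. It is given by a bimodule that is free of rank $9$, so $kQ$ is wild. Lemma 2 finishes the proof. ∎

## 6. Raising the degree

We use the familiar fact that the trivial module splits off $V\otimes V^*$ when the dimension of $V$ is invertible (see [BC] for groups). Here the relevant dimension is the superdimension.

**Proposition 6.** *If $m-n\neq0$ in $k$, then $S(m|n,d)\preceq S(m|n,d+1)$.*

*Proof.* Work in the category of $GL(V)$-supermodules with even maps, which has tensor products and duals. Let $\mathcal P_d$ be the full subcategory of polynomial supermodules of degree $d$. It is closed under submodules, quotients and direct sums. So every supermodule $M$ has a largest quotient $\pi M$ in $\mathcal P_d$. The functor $\pi$ is left adjoint to the inclusion, so it is right exact. Define right exact functors
$$F:\mathcal P_d\to\mathcal P_{d+1},\quad N\mapsto N\otimes V,\qquad\qquad G:\mathcal P_{d+1}\to\mathcal P_d,\quad X\mapsto\pi(X\otimes V^*).$$

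The identity of $V$ and the supertrace give homomorphisms
$$k\longrightarrow V\otimes V^*\longrightarrow k$$
whose composite is $m-n\neq0$. Hence each $N\in\mathcal P_d$ is a summand of $N\otimes V\otimes V^*$. Applying $\pi$ shows that $N=\pi N$ is a summand of $GF(N)$.

Write $S_d=S(m|n,d)$. By (1), $\mathcal P_d\simeq(S_d\times S_d)\text{-mod}$. Therefore
$$S_d\preceq S_d\times S_d\preceq S_{d+1}\times S_{d+1}\preceq S_{d+1}.\qquad∎$$

**Remark.** Proposition 6 also applies to classical Schur algebras ($n=0$). Its hypothesis cannot be dropped: for $p=3$, the algebra $S(3,6)$ is wild while $S(3,7)$ is tame [DEMN].

## 7. Proof of Theorem 1

If $p=0$ or $d<p$, then $V^{\otimes d}$ is a semisimple $k\Sigma_d$-module, so $S$ is semisimple. If $m=n=1$, Proposition 3 gives the answer.

Assume now that $d\ge p>0$ and $(m,n)\ne(1,1)$. Then $S(2|1,d)$ is a corner of $S$.

The weight space $M=M^{(d-p,\,p-1|1)}$ is a transitive permutation module of dimension $p\binom dp$. Its endomorphisms have constant row sums and constant column sums. So the all-ones matrix $J$ spans a nonzero ideal of $\operatorname{End}_{\Sigma_d}(M)$, and $J^2=(\dim M)J=0$. A corner of a semisimple algebra is semisimple, so $S$ is not semisimple.

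If $d<2p$, then $S$ has finite type by Proposition 4. If $d\ge2p$, Proposition 6 with $(m,n)=(2,1)$ gives
$$S(2|1,2p)\preceq S(2|1,2p+1)\preceq\dots\preceq S(2|1,d)\preceq S.$$
So $S$ is wild, by Proposition 5 and Lemma 2. ∎
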